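\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\bp}{\bar{\partial}}
\newcommand{\sq}{\sqrt{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title[A Lee form identity on compact complex surfaces]
{A Lee form identity on compact complex surfaces and Yang's K\"ahler criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
X.~Yang proved that a compact complex surface is K\"ahler if it carries a
Hermitian metric of constant Riemannian scalar curvature whose complexified
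Ricci curvature is a non-positive $(1,1)$ form. We give a short, self-contained
proof which uses no Chern numbers and no structure theory of surfaces. It also
shows that the scalar curvature hypothesis is unnecessary and that the given
metric is itself K\"ahler.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic question in Hermitian geometry is which conditions on the underlying
Riemannian metric force a compact Hermitian manifold to be K\"ahler. In real
dimension four, the model answer is due to Derdzi\'nski \cite{Der83} and LeBrun
\cite{LeB97}.

\begin{thm}\label{einstein}
A Hermitian metric on a compact complex surface which is Einstein with
non-positive scalar curvature is K\"ahler.
\end{thm}

\noindent The sign matters, since the Page metric is Hermitian and Einstein but
not K\"ahler. Yang \cite[Theorem~1.3]{Yang25} recently weakened the Einstein
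condition.

\begin{thm}[Yang]\label{yang}
Suppose that a compact Riemannian $4$-manifold $(M,g)$ has constant scalar
curvature, and that its complexified Ricci curvature is a non-positive $(1,1)$
form for some complex structure $J$ compatible with $g$. Then $(M,J)$ admits a
K\"ahler metric.
\end{thm}

\noindent In real terms, the Ricci hypothesis says that
$\Ric(J\cdot,J\cdot)=\Ric$ and $\Ric\leq0$. Yang's proof compares several
Hermitian Ricci curvatures and combines a series of integral torsion identities
into a formula for $c_1^2(M)$. It ends with Kodaira's theorem that a surface with
$c_1^2>0$ is projective.

In this paper we give a short proof of a stronger statement. Let
$\omega=g(J\cdot,\cdot)$, and let $\theta$ be the Lee form, normalized by
\begin{equation}\label{lee}
d\omega=2\theta\wedge\omega .
\end{equation}

\begin{thm}\label{main}
Let $(M,g,J)$ be a compact Hermitian surface with $J$-invariant Ricci tensor. If
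$\Ric(\theta,\theta)\leq0$ everywhere, in particular if $\Ric\leq0$, then $g$ is
a K\"ahler metric.
\end{thm}

\noindent Theorem \ref{main} contains Theorems \ref{einstein} and \ref{yang}. It
also removes the Gauduchon hypothesis from \cite[Theorem~1.7]{Yang25}. It follows
from one integration by parts and the next identity.

\begin{thm}\label{identity}
Let $(M,g,J)$ be a compact Hermitian surface with $J$-invariant Ricci tensor, and
set $f=|\theta|^2-\dv\theta$. Then
\begin{equation}\label{key}
df+3f\theta=2\Ric(\theta).
\end{equation}
\end{thm}

The argument owes much to earlier work. Apostolov and Gauduchon \cite{AG97}
showed, as part of the Riemannian Goldberg--Sachs theorem, that $d\theta=0$ under
the hypotheses of Theorem \ref{identity}; see also \cite[Lemma~D]{Jel18}. The
Killing field attached to the conformal factor goes back to \cite{Der83} and is
used in \cite{AG97, LeB97}. Thus Theorem \ref{torsion} below is known, and we
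supply a direct proof. When $\theta$ is exact and $\Ric\leq0$, this Killing field
is global and Bochner's vanishing theorem applies, as in \cite{LeB97}. That
argument does not reach the non-exact case, which is the one Theorem \ref{yang}
must exclude.

The closest precedent for our method is the work of Madani, Moroianu and Pilca
\cite[proof of Theorem~3.2]{MMP20} on \emph{Einstein} locally conformally
K\"ahler manifolds. The function $f$ and the Einstein case of \eqref{key} appear
there, and they conclude by a maximum principle. Here we observe that \eqref{key}
needs only the $J$-invariance of $\Ric$, derive it in a few lines from the Hodge
star, and integrate it over the set $\{f>0\}$. No result of the papers just cited
is used in the proofs.

\section{Background materials}

Throughout, $(M,g,J)$ is a Hermitian surface without boundary, oriented by
$\omega^2$. We write $\nabla$ for the Levi-Civita connection and
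$\Delta=\tr\nabla^2$. Vector fields and $1$-forms are identified by $g$, so that
$J$ and $\Ric$ act on both. All tensors are extended $\C$-multilinearly. In
particular, $\la\cdot,\cdot\ra=g$ is bilinear and not Hermitian. Wedging with
$\omega$ is an isomorphism from $1$-forms to $3$-forms, so \eqref{lee} defines
$\theta$.

We use two textbook formulas of Bochner (see e.g.\ \cite{Bes87}). For a function
$w$ and a Killing field $K$,
\begin{gather}
\tfrac12\Delta\la\nabla w,\nabla w\ra
=\la\nabla^2w,\nabla^2w\ra+\la\nabla w,\nabla\Delta w\ra
+\Ric(\nabla w,\nabla w),\label{bochner}\\
d^*dK=2\Ric(K).\label{killing}
\end{gather}
By polarization, \eqref{bochner} also holds for complex-valued $w$. We have
$d^*=-*d\,*$, and for a $1$-form $\sigma$ and a $(1,1)$ form $\gamma$,
\begin{equation}\label{star}
*(\sigma\wedge\omega)=J\sigma,\qquad *\gamma=(\Lambda\gamma)\,\omega-\gamma,
\end{equation}
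where $\Lambda$ is the trace with $\Lambda\omega=2$. Both identities are
immediate in an orthonormal coframe with $\omega=e^1\wedge e^2+e^3\wedge e^4$.

In holomorphic coordinates $(z^1,z^2)$, put $h_{i\bar j}=\la\p_i,\p_{\bar j}\ra$
and
\[
\eta_k=h_{k\bar j}\,d\bar z^j,\qquad \xi^k=h^{k\bar j}\theta_{\bar j},\qquad
\beta=\theta_{\bar j}\,d\bar z^j=\xi^k\eta_k .
\]
Thus $\beta$ is the $(0,1)$ part of the form $\theta$, and $\xi=\xi^k\p_k$ is the
$(1,0)$ part of the vector field $\theta$. Since $\omega=\sq\,dz^k\wedge\eta_k$,
equation \eqref{lee} gives
\begin{equation}\label{deta}
\bp\eta_k=2\beta\wedge\eta_k .
\end{equation}
Hence the complexified Christoffel symbols satisfy
\begin{equation}\label{gamma}
\Gamma_{\bar i\bar j}^k=0,\qquad
\Gamma_{i\bar j}^k
=\tfrac12h^{k\bar\ell}\left(\p_{\bar j}h_{i\bar\ell}-\p_{\bar\ell}h_{i\bar j}\right)
=\theta_{\bar j}\delta_i^k-h_{i\bar j}\xi^k .
\end{equation}
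In particular $h^{i\bar j}\Gamma_{i\bar j}^k=-\xi^k$. Together with its
conjugate, this shows that for any function $u$,
\begin{equation}\label{laplace}
\Delta u=\Lambda\big(2\sq\,\p\bp u\big)+2\la\theta,du\ra .
\end{equation}

\section{The Lee form on compact complex surfaces}

This section is devoted to the following result.

\begin{thm}\label{torsion}
Let $(M,g,J)$ be a compact Hermitian surface with $J$-invariant Ricci tensor.
Then $d\theta=0$. If $\theta=d\log u$ on an open set, with $u>0$, then
$K=J\nabla u$ is a Killing field there.
\end{thm}

\noindent We first read off the $(0,2)$ part of the Ricci tensor by applying
\eqref{bochner} to a holomorphic function.

\begin{lemma}\label{ricci}
Let $w$ be a local holomorphic function on a Hermitian surface. Put $Z=\nabla w$
and $a=\xi(w)$. Then $\Ric(Z,Z)=-2\left(Z(a)+a^2\right)$.
\end{lemma}

\begin{proof}
The vector field $Z$ has type $(0,1)$, so $\la Z,Z\ra=0$. By \eqref{gamma},
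\[
\nabla_{\bar i}\nabla_{\bar j}w=0,\qquad
B_i^k:=h^{k\bar j}\nabla_i\nabla_{\bar j}w=a\,\delta_i^k-\xi^k\p_iw .
\]
The $2\times2$ matrix $B$ has eigenvalues $a$ and $0$. The components
$\nabla_i\nabla_jw$ enter $\la\nabla^2w,\nabla^2w\ra$ only through products with
$\nabla_{\bar k}\nabla_{\bar\ell}w=0$. Therefore
\[
\Delta w=2\tr B=2a,\qquad \la\nabla^2w,\nabla^2w\ra=2\tr(B^2)=2a^2,
\]
and \eqref{bochner} reads $0=2a^2+2Z(a)+\Ric(Z,Z)$.
\end{proof}

\begin{lemma}\label{holomorphic}
If $\Ric$ is $J$-invariant, then $\bp\beta=0$ and $\bp\xi^k+\xi^k\beta=0$ for
$k=1,2$.
\end{lemma}

\begin{proof}
The fields $Z^k=\nabla z^k$ form the $(0,1)$ frame dual to $\eta_1,\eta_2$, and
$\Ric(Z^k,Z^\ell)=0$. Lemma \ref{ricci}, applied to all linear functions
$w=c_kz^k$, shows that the matrix $Z^k(\xi^\ell)+\xi^k\xi^\ell$ is
skew-symmetric. So there is a local function $\psi$ with
\begin{equation}\label{psi}
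\bp\xi^1+\xi^1\beta=\psi\,\eta_2,\qquad \bp\xi^2+\xi^2\beta=-\psi\,\eta_1 .
\end{equation}
Differentiating $\beta=\xi^k\eta_k$ and using \eqref{deta} and \eqref{psi}, we get
\begin{equation}\label{dbeta}
\bp\beta=-2\psi\,\eta_1\wedge\eta_2 .
\end{equation}
It remains to show that $\psi=0$. Apply the operator $\bp+\beta\wedge$, whose
square is $\bp\beta\wedge$, to \eqref{psi}. By \eqref{deta},
\[
\xi^1\,\bp\beta=(\bp\psi+3\psi\beta)\wedge\eta_2,\qquad
\xi^2\,\bp\beta=-(\bp\psi+3\psi\beta)\wedge\eta_1 .
\]
By \eqref{dbeta}, the left sides are $-2\psi\beta\wedge\eta_2$ and
$2\psi\beta\wedge\eta_1$. Hence $\bp\psi=-5\psi\beta$. Applying $\bp$ once more
gives $\psi\,\bp\beta=0$, that is, $\psi^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}]
Since $\theta$ is real and $\bp\beta=0$, the form $d\theta$ has type $(1,1)$.
Differentiating \eqref{lee} gives $d\theta\wedge\omega=0$, so $*d\theta=-d\theta$
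by \eqref{star}. By Stokes' theorem,
$\int_M|d\theta|^2=-\int_Md\theta\wedge d\theta=0$.

If $\theta=d\log u$, then Lemma \ref{holomorphic} says that $\bp(u\xi^k)=0$. So
the $(1,0)$ part $\sq\,u\xi$ of $K$ is holomorphic, and $\mathcal L_KJ=0$.
Moreover $\iota_K\omega=-du$ and $\theta(K)=0$, whence
\[
\mathcal L_K\omega=\iota_K(2\theta\wedge\omega)=2\theta\wedge du=0 .
\]
Thus $K$ preserves $J$ and $\omega$, and therefore $g$.
\end{proof}

\section{The curvature identity and its application}

We now prove Theorems \ref{identity} and \ref{main}.

\begin{proof}[Proof of Theorem \ref{identity}]
By Theorem \ref{torsion}, we can write $\theta=d\log u$ near any point, and
$K=J\,du=uJ\theta$ is Killing. The form $\gamma=dK=2\sq\,\p\bp u$ is closed and
of type $(1,1)$. By \eqref{laplace},
\[
\Lambda\gamma=\dv(u\theta)-2u|\theta|^2=-uf .
\]
Hence $*\gamma=-uf\omega-\gamma$, and \eqref{killing}, \eqref{lee} and
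\eqref{star} give
\[
2\Ric(K)=-*d*\gamma=*\,d(uf\omega)
=*\big(u\,(df+3f\theta)\wedge\omega\big)=uJ(df+3f\theta).
\]
As $\Ric$ commutes with $J$, the left side equals $2uJ\Ric(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f_+=\max(f,0)$. The function $f_+^2$ is $C^1$, with differential $2f_+df$.
By \eqref{key} and $\dv\theta=|\theta|^2-f$,
\begin{align*}
\dv(f_+^2\theta)&=2f_+\la df,\theta\ra+f_+^2\left(|\theta|^2-f\right)\\
&=4f_+\Ric(\theta,\theta)-5f_+^2|\theta|^2-f_+^3\ \leq\ -f_+^3 .
\end{align*}
Integration over $M$ gives $f_+=0$, that is, $f\leq0$. But then
\[
\int_M|\theta|^2=\int_Mf\leq0 .
\]
So $\theta=0$, and $d\omega=0$.
\end{proof}

\begin{remark}
The same computation with $f$ in place of $f_+^2$ gives
\[
\int_M\left(f^2+2f|\theta|^2\right)=2\int_M\Ric(\theta,\theta),
\]
which is what the identity of \cite[Theorem~1.5]{Yang25} becomes when $\Ric$ is
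$J$-invariant. The term $2f|\theta|^2$ has no evident sign, so this formula alone
does not give the theorem. Having the pointwise identity \eqref{key} lets us
discard the region where $f$ is negative.
\end{remark}

\end{document}
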